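\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{{\cal L}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\bf\Large The Quantum Stress Tensor on the Cauchy Horizon\\[4pt] in 4-d Null Dust Collapse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the leading behavior of the renormalized flux of a massless scalar field at the Cauchy horizon of the four dimensional Vaidya naked singularity, keeping all partial waves and all backscattering. The mass function is $m=\mu v$ at the onset of collapse and arbitrary afterwards. We prove that the flux diverges to $+\infty$ when $\mu$ is small, and when $\mu$ is near or at the black hole threshold $1/16$. For small $\mu$ the coefficient of the divergence is $(50+21\zeta(3))\mu^2/384\pi$ to leading order, whereas geometric optics predicts $\mu/6\pi$. The point-split flux diverges for every $0<\mu\le 1/16$. We also give a necessary and sufficient condition for divergence in the two dimensional model.
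\end{abstract}

\section{Introduction}

When collapse produces a naked singularity, initial data determine the fields only up to the Cauchy horizon. A quantized test field probes whether this horizon can survive. If its renormalized stress tensor grows without bound there, back-reaction cannot be neglected, even where the classical curvature is small.

Following Ford and Parker \cite{fp}, the flux has been computed in 2-d models or in the geometric optics approximation. It diverges for self-similar null dust \cite{hwe,sv}, for self-similar and analytic dust \cite{dust}, and for generic self-similar collapse \cite{mh}. Barve, Singh and Vaz \cite{bsv} argued that the 2-d flux diverges for all naked Tolman-Bondi and Vaidya singularities, although a later perturbative calculation found a finite flux for very weak dust singularities \cite{mmh}. As stressed in \cite{mh}, geometric optics lacks justification in 4-d. It assigns the same flux to every partial wave, so the sum has to be cut off by hand. Backscattering has been included in the particle spectrum of individual modes \cite{hwe,gmkb}, and back-reaction has been studied in the s-wave sector \cite{wu}. Scaling fixes how the 4-d stress tensor grows toward the singular point \cite{scal}, but not its behavior at the horizon. For the inner horizon of a charged black hole, the 4-d flux is known as a mode sum, evaluated numerically \cite{hwz} or near extremality \cite{zo}. We know of no such result for a naked singularity formed in collapse.

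In this paper we treat the 4-d Vaidya model without approximation. The mass is $m(v)=\mu v$ for $0\le v\le v_c$, with $0<\mu\le1/16$. The field is massless and minimally coupled, and is in the vacuum state on ${\cal I}^-$. Put $r_{1,2}=v(1\pm\sqrt{1-16\mu})/4$ and $\kappa=1-r_2/r_1$. The Cauchy horizon is $r=r_1$, and the outgoing flux is $\langle T_{rr}\rangle$, where $r$ is an affine parameter on ingoing rays. We prove the following for $0<v<v_c$.

(a) The limit
\begin{equation}\label{main}
F(\mu)=\lim_{r\downarrow r_1}4\pi(r-r_1)^2(r-r_2)^2\langle T_{rr}\rangle
\end{equation}
exists, and is given by the absolutely convergent mode sum (\ref{F}).

(b) As $\mu\to0$,
\begin{equation}\label{small}
F(\mu)=\frac{50+21\zeta(3)}{384\pi}\,\mu^2+o(\mu^2).
\end{equation}

(c) There is a $\mu_1<1/16$ such that $F>0$ for $\mu_1<\mu\le1/16$.

(d) For every $\mu$, the point-split flux is unbounded at the order $(r-r_1)^{-2}(r-r_2)^{-2}$.

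\noindent Thus in cases (b) and (c) the full 4-d flux diverges, and is not integrable across the horizon. Geometric optics for $l=0$ gives $F=(1-\kappa^2)/48\pi=\mu/6\pi+O(\mu^2)$, which by (b) is of the wrong order.

The proof runs as follows. We compare the vacuum with the state obtained when the flat interior is replaced by the analytic continuation of the Vaidya metric. For this modified interior the wave operator commutes with the Hilbert transform. That yields an exact formula for the two-point function on ingoing null cones, with the short distance singularity separated off. The remainder decays fast enough in $l$ to be summed uniformly up to the horizon. Its sign follows from a second order calculation for small $\mu$, and from a Bogoliubov inequality near the threshold.

Section 2 sets up the modified interior and derives the identity on the cones. In Section 3 we renormalize the stress tensor and prove (a). Section 4 proves (b)--(d) and returns to the 2-d model.

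\section{The Modified Interior}

We write $L=l(l+1)$ and $\Lambda=L+1$. The notation $A\lesssim B$ means $A\le{\rm const}\cdot B$, uniformly in $l$, in the frequency $\omega$ and in position. The notation $A\preceq B$ allows a further fixed power of $(1+|\omega|)\ln(1+\Lambda)$.

\subsection{The Vaidya Model}

The metric is
\begin{equation}
ds^2=-\left(1-2m(v)/r\right)dv^2+2\,dv\,dr+r^2d\Omega^2,
\end{equation}
with $m=0$ for $v<0$. By causality, the form of $m$ for $v>v_c$ does not affect the region we study. Put
\[
q=4\mu=\frac{p}{(1+p)^2},\qquad p=1-\kappa,\qquad \tau=\ln|v|,\qquad w=\frac v{2r}.
\]
A partial wave $\psi Y_{lm}/r$ obeys $\psi_{,\tau w}+\cL\psi=0$, where
\begin{equation}\label{L}
\cL=\partial_wP\partial_w+L+qw,\qquad P=w(1-w+qw^2)=\frac{w(r-r_1)(r-r_2)}{r^2}.
\end{equation}
The horizon is at $w_1=1+p$, and $P'(w_1)=-\kappa$. Modes $e^{-i\omega\tau}h(w)$ satisfy $\cL_\omega h\equiv\cL h-i\omega h'=0$. Green's identity reads
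\begin{equation}\label{green}
j\,\cL_\omega h-h\,\cL_{-\omega}j=\left[P(h'j-hj')-i\omega hj\right]'.
\end{equation}
Let $y_0=1+O(w)$ and $y_1=w^{i\omega}(1+O(w))$ be the Frobenius solutions. They are meromorphic in $\omega$.

In the flat region, $q=0$ and $w<0$. The hypergeometric solution that is regular at $r=0$ behaves near $w=0$ as
\begin{equation}\label{rho}
h_0\simeq1+\rho\,(-w)^{i\omega},\qquad \rho=-\prod_{n=1}^l\frac{n+i\omega}{n-i\omega}.
\end{equation}
The functions $(v-i0)^{-i\omega}$, with $\omega$ real, form a complete positive frequency set on ${\cal I}^-$. They equal $e^{-\pi\omega}|v|^{-i\omega}$ for $v<0$. Matching at $v=0$, as in \cite{hwe}, gives the modes $e^{-i\omega\tau}f$ with $f=y_0+e^{-\pi\omega}\rho\,y_1$. The two-point function of $\psi$ is therefore
\begin{equation}\label{W}
W_l=\int_{-\infty}^\infty\frac{e^{-i\omega(\tau-\tilde\tau)}f(w)\bar f(\tilde w)}{4\pi\omega(1-e^{-2\pi\omega})}\,d\omega .
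\end{equation}
For real $u\in C_c^\infty(0,w_1)$ put $Y_j=\int u\,y_j'\,dw$. The variance of $\int u\,\psi_{,w}\,dw$ on a cone of constant $v$ is then
\begin{equation}\label{S}
S_\rho(u)=\int_{-\infty}^\infty\frac{d\omega}{8\pi\omega}\left[\coth\pi\omega\,(|Y_0|^2+|Y_1|^2)+\frac{2\re(\rho Y_1\bar Y_0)}{\sinh\pi\omega}\right].
\end{equation}

\subsection{The Region $w<0$}

We now keep $q>0$ also for $w<0$. This is a device for calculation, and does not change the physical state. Put $x=-w$ and $Q=x(1+x+qx^2)$. Solutions behave as $1/x$ or $\ln x/x$ at infinity. Let $h_q$ be the one with
\[
h_q\simeq c/x\quad(x\to\infty),\qquad h_q\simeq1+\rho_q\,x^{i\omega}\quad(x\to0).
\]
We need bounds on $\rho-\rho_q$ and on $c$. They are uniform in $q$ unless stated otherwise.

Define $t$ by $dt=dx/Q$ and $t-\ln x\to0$ at $x=0$, and denote $d/dt$ by a dot. For real $\omega$, $h_q=e^{i\omega t/2}y$ up to a constant phase, where $y$ is real and
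\begin{equation}\label{y}
\ddot y=(U-\omega^2/4)y,\qquad U=Q(L-qx).
\end{equation}
Hence $|\rho_q|=1$, and $y$ has amplitude $2$ as $t\to-\infty$. Setting $y=g\varphi$ with $g=1/(1+x)$ gives
\begin{equation}\label{phi}
(g^2\dot\varphi)^{\textstyle\cdot}=g^2(\hat U-\omega^2/4)\varphi,\qquad
\hat U=Q\left[L+\frac{1+(1-q)x+qx^2}{(1+x)^2}\right].
\end{equation}
At infinity, $|\varphi|=|c|$ and $g^2\dot\varphi=0$. The potential $\hat U$ is increasing, and $\hat U\ge LQ+\frac34gQ$. Since it is positive, there is no bound state or zero energy resonance. So $h_q$ is holomorphic for $\im\omega<0$, continuous up to the real axis, and $O(\omega)$ at $\omega=0$.

Define $x_0$ by $\hat U(x_0)=\omega^2/4$. For $x<x_0$, the quantity $g^4[\dot\varphi^2+(\omega^2/4-\hat U)\varphi^2]$ decreases from its initial value $\omega^2$. For $x>x_0$, integrating (\ref{phi}) from infinity shows that $|\varphi|$ and $g^2|\dot\varphi|$ decrease. Thus $g^2|\dot\varphi|\le|\omega|$ everywhere. For $x\ge x_1=1+\omega^2$ we have $\hat U-\omega^2/4\ge gQ/2$, and integrating (\ref{phi}) over $(x_1,2x_1)$ gives $|\varphi(2x_1)|\preceq|\omega|$. Using $|\varphi_{,x}|\le|\omega|(1+x)/x$ below $2x_1$, and monotonicity above it, we get
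\begin{equation}\label{hb}
|h_q|\preceq|\omega|\ln(1+1/x),\qquad |c|\preceq|\omega| .
\end{equation}
This holds for $q=0$ as well.

Applying (\ref{green}) to $h_q$ and $\bar h_0$ gives
\begin{equation}\label{dr}
i\omega(\rho_q\bar\rho-1)=q\int_0^\infty h_q\bar E\,dx,\qquad E=(x^3h_{0,x})_{,x}+xh_0 .
\end{equation}
By the flat mode equation,
\[
E=\Big(\frac{x^2}{1+x}\Big)_{,x}\dot h_0+\frac{i\omega x\,\dot h_0}{(1+x)^2}+\Big(\frac{Lx^2}{1+x}+x\Big)h_0 .
\]
For $q=0$ and $l\ge5$, the function $x^{-4}$ is a supersolution of (\ref{y}) on $x\ge x_2=(32+\omega^2/2)/L$. There $|y|\le|y(x_2)|(x_2/x)^4$ and $|\dot y|\le L\int_x^\infty|y|\,dx$. Together with the preceding bounds, this gives $|E|\preceq|\omega|x(1+|\ln x|)(1+\Lambda x)^{-3}$. For $l\le4$, the series for $h_0$ in $1/x$ gives $|E|\preceq|\omega|/(1+x)$, since a term $1/x$ in $h_0$ drops out of $E$. Therefore
\begin{equation}\label{rb}
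|\rho-\rho_q|\preceq q|\omega|\Lambda^{-2},\qquad |\re(\rho-\rho_q)|\preceq q\,\omega^2\Lambda^{-2}.
\end{equation}
The second bound follows from the first, because both numbers have modulus one and $|\im\rho|\preceq|\omega|$.

We next show that, for any $M$,
\begin{equation}\label{cb}
|c|\preceq|\omega|\Lambda^{-M}\quad(|\omega|\le\Lambda^{15/8}/q),\qquad
|c|\lesssim|\omega|^{2/3}\quad(|\omega|\ge\Lambda^{15/8}/q).
\end{equation}
The power hidden in the first bound does not depend on $M$. The constant in the second depends on $q$.

For the first bound we may take $l\ge1$. For $x\ge x_3=1+(\omega^2/2qL)^{1/3}$ we have $\hat U-\omega^2/4\ge LQ/2$. Integrating (\ref{phi}) over $(2x,4x)$, and then $\varphi_{,x}$ over $(x,2x)$, gives $|\varphi(x)|\gtrsim L|\varphi(4x)|/(1+qx)$. Since $qx_3\lesssim\Lambda^{11/12}$, iterating $n$ times gives $|c|\lesssim\Lambda^{-n/12}|\varphi(x_3)|$, as required.

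For the second bound, note that $x_0$ is comparable to $(\omega^2/\Lambda)^{1/3}$. The potential $U$ is a product of real linear factors. It rises up to a point $x_m\ge L/2q$ and falls afterwards, and $U(x_m)\le\hat U(x_m)/2$. If $x_0\le x_m$, then $\dot y^2+(\omega^2/4-U)y^2$ decreases up to $x_0$, so $|\omega|\ge|\dot y(x_0)|\ge|\dot g(x_0)c|\gtrsim x_0|c|$. If $x_0>x_m$, then $y^2+\dot y^2/(\omega^2/4-U)$ is at most $8$ at $x_m$ and decreases afterwards, so $|c|\le\sqrt8(1+x_0)$. Both cases give (\ref{cb}).

Finally, fix $l$ and $q$. The point $x=\infty$ lies at $t_*=\int_0^\infty[Q^{-1}-(x+x^2)^{-1}]\,dx<0$. With $\xi=t_*-t$ we have $U=-1/4\xi^2+O(\xi^{-3/2})$. The standard comparison with $\sqrt\xi J_0(\omega\xi/2)$ \cite{olv} then shows that $h_q$ is bounded, uniformly for large $|\omega|$ with $\im\omega\le0$, and that
\begin{equation}\label{bes}
\rho_q=ie^{-i\omega t_*}+o(1),\qquad q|c|^2/2\pi\omega\to1/4\qquad(\omega\to+\infty).
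\end{equation}

\subsection{The Region $0<w<w_1$}

Here we define $t$ by $dt=dw/P$ and $t-\ln w\to0$ at $w=0$, so that the horizon is at $t=\infty$. For real $\omega$, $y_1=e^{i\omega t/2}k$ and $y_0=e^{i\omega t/2}\bar k$, where
\begin{equation}
\ddot k+(\omega^2/4+V)k=0,\qquad V=P(L+qw),\qquad \textstyle\int V\,dt\lesssim\Lambda .
\end{equation}
The solution $k$ starts as $e^{i\omega t/2}$ and ends as $\alpha e^{i\omega t/2}+\beta e^{-i\omega t/2}$, with $|\alpha|^2-|\beta|^2=1$. Write $k=k_1+i\omega k_2$ with $k_j$ real. Then
\begin{equation}\label{kb}
|k_j|\preceq(1+|t|)(1+\Lambda P)^{-1/4},\qquad |\dot k_j|+|\omega k_j|\preceq(1+\Lambda P)^{1/4}.
\end{equation}
Until $\Lambda P$ reaches $1$, this follows by Volterra iteration, since $V\lesssim\Lambda e^t$. While $\Lambda P\ge1$, the Liouville-Green theorem \cite{olv} keeps $\Omega k_j^2+\dot k_j^2/\Omega$ constant up to a bounded factor, where $\Omega^2=\omega^2/4+V$. Indeed, its error control integral is $\lesssim\int(P'^2+P)(\Lambda P)^{-1/2}dt\lesssim1$. Afterwards, apart from a bounded interval of $t$, $V$ decreases, and hence so does $\dot k_j^2+\Omega^2k_j^2$. The constants in this subsection may depend on $q$, but are uniform for $q\le1/8$.

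For $|\omega|\ge\Lambda$ we use $\dot y_0=-\int_{-\infty}^te^{i\omega(t-s)}Vy_0\,ds$. Each derivative of $V$ is $O(\Lambda P)$, so repeated integration by parts gives $y_0=O(1)$ and $\dot y_0=Vy_0/i\omega+O(\Lambda^2/\omega^2)$, with all boundary terms vanishing at $t=\infty$. The Wronskian of $k$ and $\bar k$ gives $|y_0|^2-1=2\im(\bar y_0\dot y_0)/\omega$. Hence, for $|\omega|\ge\Lambda$ and any $M$,
\begin{equation}\label{hi}
|\dot y_0|^2+\Big|\frac{d|y_0|^2}{dt}\Big|+\big||y_0|^2-1\big|\lesssim\frac{\Lambda^2}{\omega^2},\qquad |\beta|\lesssim\Big(\frac\Lambda{|\omega|}\Big)^M .
\end{equation}

\subsection{An Identity on the Null Cones}

Let $H\chi(w)={\rm PV}\!\int\chi(\tilde w)\,d\tilde w/(w-\tilde w)$. With a hat for the Fourier transform, define
\[
(\chi_1,\chi_2)=-\frac1{4\pi}\int\chi_2'\,\overline{H\chi_1}\,dw=\frac1{8\pi}\int|s|\,\overline{\hat\chi_1(s)}\,\hat\chi_2(s)\,ds .
\]
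In flat space, $\re W_l$ on a cone is $-\frac1{4\pi}\ln|w-\tilde w|$ plus a divergent term independent of $w$ and $\tilde w$. So $(u,u)$ is the flat value of the variance (\ref{S}), for every $l$. We claim that
\begin{equation}\label{id}
S_{\rho_q}(u)=(u,u)+\frac q{8\pi^2}\int_{-\infty}^\infty\frac{|c|^2|Y_0|^2}{\omega^2}\,d\omega .
\end{equation}

Since $P$ is a cubic with $P'''=6q$, direct differentiation gives
\begin{equation}\label{ker}
(\cL_w-\cL_{\tilde w})\frac1{w-\tilde w}=q-\frac{P'''}6=0 .
\end{equation}
This is an instance of the Euler integral symmetry of Heun's equation \cite{ks}.

Let $\im\omega=-\epsilon<0$. Let $\chi$ solve $\cL_\omega\chi=-u'$ on the real line, vanish to the right of the support of $u$, be continuous at $0$, and equal $Ah_q$ for $w<0$. For small $\epsilon$ it behaves as $A+B_\pm|w|^{i\omega}$ when $w\to0^\pm$, and (\ref{green}) gives
\[
A=Y_0(-\omega)/i\omega,\qquad B_+=-Y_1(-\omega)/i\omega,\qquad B_-=\rho_qA .
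\]
As $w\to-\infty$, $\chi\simeq-cA/w$. No boundary term then arises when (\ref{ker}) is integrated against $\chi$, and so $\cL H\chi=H\cL\chi$. Also $H\chi\simeq(cA\ln|w|+{\rm const})/w$. Integrating by parts and using the antisymmetry of $H$, we find
\[
2\re\int\cL\chi\,\overline{H\chi}\,dw=-P\big(\chi'\,\overline{H\chi}-\chi\,\overline{H\chi}{}'\big)\big|_{w=-\infty}=-q|cA|^2 .
\]
Multiplying the equation for $\chi$ by $\overline{H\chi}$ and integrating therefore gives
\begin{equation}\label{eps}
\re(u,\chi)=\epsilon\,(\chi,\chi)-q|cA|^2/8\pi .
\end{equation}
As $\epsilon\to0$, only the tail $\Gamma(1+i\omega)[B_+(is)^{-1-i\omega}+B_-(-is)^{-1-i\omega}]$ of $\hat\chi$ contributes to $\epsilon(\chi,\chi)$. The limit is
\[
\frac\omega8\left[\coth\pi\omega\,(|B_+|^2+|B_-|^2)-\frac{2\re(B_+\bar B_-)}{\sinh\pi\omega}\right],
\]
which is $\pi$ times the integrand of $S_{\rho_q}(u)$.

It remains to integrate the left side of (\ref{eps}) over real $\omega$. We have $(u,\chi)=\frac1{4\pi}\int\chi\,(Hu)'dw$, where $(Hu)'$ is smooth and $O(w^{-2})$. This is holomorphic for $\im\omega<0$, continuous up to real $\omega\neq0$, and bounded near $\omega=0$. For $w>0$, the function $\chi-u/i\omega$ obeys a Volterra equation with source $O(1/\omega)$ and kernel $(1-e^{i\omega(t-s)})/i\omega$, $s>t$. It is thus $O(\omega^{-2})$ in the closed lower half plane. The same holds for $w<0$, because $h_q$ is bounded. Closing the contour gives $\int\re(u,\chi)\,d\omega=\pi(u,u)$, which proves (\ref{id}).

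\section{The Quantum Stress Tensor}

Let $G_l(w,\tilde w)$ be the limit, as $\tilde v\to v$, of $\re W_l$ minus its flat counterpart at the same coordinates. Then
\begin{align}\label{G}
G_l=G_l^0+\int_{-\infty}^\infty d\omega\,\Big\{&\frac{\re\big[(\rho-\rho_q)\big(y_1(w)\bar y_0(\tilde w)+y_1(\tilde w)\bar y_0(w)\big)\big]}{8\pi\omega\sinh\pi\omega}\nonumber\\
&+\frac{q|c|^2}{8\pi^2\omega^2}\re\big[y_0(w)\bar y_0(\tilde w)-1\big]\Big\},
\end{align}
where $G_l^0$ is a constant. To see this, note that by (\ref{S}) and (\ref{id}) the two sides have the same mixed derivative. They can thus differ only by $\gamma(w)+\gamma(\tilde w)$. The operator $\cL_w\partial_{\tilde w}+\cL_{\tilde w}\partial_w$ annihilates each product of modes in (\ref{W}) and (\ref{G}). By (\ref{ker}) it also annihilates $\ln|w-\tilde w|$. Hence $(L+qw)\gamma'(\tilde w)+(L+q\tilde w)\gamma'(w)=0$, and $\gamma$ is constant.

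As $w\to0$ the modes reduce to the flat ones, and $G_l(w,w)\to0$. In the same limit, the integral in (\ref{G}) becomes a Dirichlet integral, with value $\partial_\omega\im(\rho-\rho_q)/4\pi$ at $\omega=0$. So (\ref{rb}) gives $|G_l^0|\preceq\Lambda^{-2}$.

Define $K_l(t)=P^2\partial_w\partial_{\tilde w}G_l|_{\tilde w=w}$ and $\Theta=\dot k^2+\omega^2k^2/4$. From (\ref{G}),
\begin{equation}\label{K}
K_l=\int_{-\infty}^\infty d\omega\left\{\frac{\re[(\rho-\rho_q)\Theta]}{4\pi\omega\sinh\pi\omega}+\frac{q|c|^2|\dot y_0|^2}{8\pi^2\omega^2}\right\}.
\end{equation}
By (\ref{kb}), $|\Theta|\preceq\Lambda^{1/2}$ and $|\im\Theta|\preceq|\omega|\Lambda^{1/2}$. With (\ref{rb}), the first term is $\preceq\Lambda^{-3/2}\omega/\sinh\pi\omega$. By (\ref{cb}) and (\ref{kb}), the second term is smaller than any power of $1/\Lambda$ for $|\omega|\le\Lambda^{15/8}/q$. For larger $|\omega|$, (\ref{cb}) and (\ref{hi}) bound it by a multiple of $\Lambda^2|\omega|^{-8/3}$, whose integral is $O(\Lambda^{-9/8})$. These bounds are independent of $t$. The same estimates apply to $G_l(w,w)$ and its derivative, and give
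\begin{equation}\label{sum}
|K_l|+\frac{|\dot G_l(w,w)|}{1+|t|}+\frac{|G_l(w,w)|}{(1+|t|)^2}\lesssim\Lambda^{-9/8}.
\end{equation}
This is summable with the weight $2l+1$.

We define $\langle T_{rr}\rangle$ by Hadamard subtraction with angular point splitting, in which the partial waves are summed as a distribution on the sphere \cite{lo}. Since $g_{rr}=0$, it is the limit as $\theta\to0$ of $\partial_r\partial_{\tilde r}(\re W-W_H)$ at $\tilde v=v$, $\tilde r=r$. Here $W$ is the 4-d two-point function, and $W_H=(\Delta^{1/2}/\sigma+V_H\ln\sigma)/8\pi^2$ is the Hadamard parametrix. For $\theta\ne0$, with $\sigma_0=r\tilde r(1-\cos\theta)$,
\begin{equation}\label{W4}
\re W=\frac1{8\pi^2\sigma_0}+\frac1{4\pi r\tilde r}\sum_l(2l+1)G_l\,P_l(\cos\theta).
\end{equation}

The transverse tidal tensor vanishes along ingoing radial rays. Hence $\sigma=\sigma_0+O(\theta^4)$ and $\Delta=1+O(\theta^2)$ on a cone, and $\Delta^{1/2}/\sigma-1/\sigma_0$ is smooth. As the Ricci scalar is zero, $V_H$ vanishes to first order at coincidence. Its second derivative is a combination of $g_{ab}$, $\Box R_{ab}$, $R_{ac}R^c{}_b$, $R^{cd}R_{cadb}$ and $R^{cde}{}_aR_{cdeb}$ \cite{df}. The $rr$ component of each vanishes, because $R_{ab}\propto v_{,a}v_{,b}$ and $\partial_r=\nabla v$ is null. For the last tensor one first uses the Lanczos identity. So $\partial_r\partial_{\tilde r}(1/8\pi^2\sigma_0-W_H)$ has a finite limit, which is local and smooth across the horizon. The renormalization ambiguities are smooth there too. We conclude that
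\begin{equation}\label{T}
4\pi(r-r_1)^2(r-r_2)^2\big[\langle T_{rr}\rangle-\hbox{smooth}\big]=\sum_l(2l+1)\Big[K_l+\frac Pw\dot G_l+\frac{P^2}{w^2}G_l\Big].
\end{equation}

As $t\to\infty$ we have $P=O(t^{-2})$, so the last two terms drop out by (\ref{sum}). Also $\Theta\to\omega^2\alpha\beta$ and $|\dot y_0|\to|\omega\beta|$. By dominated convergence the limit (\ref{main}) exists, and
\begin{equation}\label{F}
F=\frac1{2\pi}\sum_l(2l+1)\int_0^\infty\omega\,\delta n_l\,d\omega,\qquad
\delta n_l=\frac{\re[(\rho-\rho_q)\alpha\beta]}{\sinh\pi\omega}+\frac{q|c\beta|^2}{2\pi\omega}.
\end{equation}
This proves (a).

To interpret $\delta n_l$, define for $\omega>0$
\begin{equation}\label{n}
n_l=\frac{|e^{\pi\omega/2}\bar\beta+e^{-\pi\omega/2}\rho\alpha|^2}{2\sinh\pi\omega},\qquad n_\kappa=\frac1{e^{2\pi\omega/\kappa}-1},
\end{equation}
with $n_\kappa=0$ if $\kappa=0$. The first is an outgoing occupation number, of the form found in \cite{hwe}. Let $n_l^q$ denote $n_l$ with $\rho$ replaced by $\rho_q$. Take $u=u_0(t-T)$ and let $T\to\infty$. Then
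\[
S_\rho(u)\to\frac1{4\pi}\int_0^\infty\omega(2n_l+1)|\hat u_0(\omega)|^2d\omega .
\]
Up to functions of one variable, $\ln|w-\tilde w|$ tends to $\ln|\kappa^{-1}\sinh\frac\kappa2(t-\tilde t)|$. So $(u,u)$ tends to the same integral with $n_\kappa$ in place of $n_l$. Since $u_0$ is arbitrary, (\ref{id}) gives
\begin{equation}\label{nq}
n_l^q=n_\kappa+\frac{q|c\beta|^2}{2\pi\omega},\qquad\hbox{and hence}\qquad\delta n_l=n_l-n_\kappa .
\end{equation}

\section{The Strength of the Divergence}

\subsection{Small $\mu$}

We first justify taking the limit of $F/q^2$ term by term. At fixed $t$, $|\partial_qV|\lesssim(1+|t|)\Lambda P$. By variation of constants, $\partial_q(k_j,\dot k_j)$ is a combination of the $(k_i,\dot k_i)$, with coefficients of size $\int|k_ik_j\,\partial_qV|\,dt\preceq\Lambda^{1/2}$. At $q=0$, $y_0$ is the polynomial ${}_2F_1(-l,l+1;1-i\omega;w)$, so $\beta=0$. Hence, at $t=\infty$,
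\[
|\omega\beta|+|\Theta|+|\im\Theta|/|\omega|\preceq q\Lambda^{1/2}.
\]
The first term of (\ref{K}) is thus $\preceq q^2\Lambda^{-3/2}\omega/\sinh\pi\omega$, which permits dominated convergence. We split the second term at $|\omega|=\Lambda^{15/8}q^{-\delta}$. Below this value, (\ref{cb}) bounds its total contribution by $O(q^{3-N\delta})$, with $N$ independent of $\delta$. Above it, (\ref{hb}) and (\ref{hi}) make the contribution smaller than any power of $q$. For small $\delta$, the second term therefore contributes $o(q^2)$.

Letting $q\to0$ in (\ref{dr}) and integrating by parts gives
\begin{equation}\label{I}
\rho-\rho_q=-\frac{iq\rho I_l}\omega+o(q),\qquad I_l=\int_0^\infty x\,|(xh_0)_{,x}|^2dx>0 .
\end{equation}

To find $\alpha\beta$, put $z=w/w_1$. The mode operator becomes the flat one plus $pD$, where
\[
Dz^n=(n+1)^2z^{n+1}+[L-n(n+1)]z^n .
\]
The solution regular at $z=1$ is $\alpha y_0-\bar\beta y_1$. Pairing it with the flat $\bar y_1$ in (\ref{green}) gives
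\[
i\omega\bar\beta/\alpha=-p\int_0^1z^{-i\omega}(1-z)^{i\omega}\,y_0Dy_0\,dz+o(p),
\]
with the flat $y_0$ on the right. These $y_0$ are the Jacobi polynomials for the weight shown, and the integral of the weight times $y_0^2$ is $-\rho\pi\omega/[(2l+1)\sinh\pi\omega]$. Their monic form is $z^l-\frac12(l-i\omega)z^{l-1}+\cdots$, so the coefficient of $y_0$ in $Dy_0$ is $\frac12[3L+1-i\omega(2l+1)]$. With $\lambda=(3L+1)/(2l+1)$, it follows that
\[
\rho\alpha\beta=-\frac{\pi q(\omega-i\lambda)}{2\sinh\pi\omega}+o(q).
\]
Inserting this and (\ref{I}) in (\ref{F}), we obtain
\begin{equation}\label{pos}
F=4\mu^2\sum_l(3L+1)M_l+o(\mu^2),\qquad M_l=\int_0^\infty\frac{I_l\,d\omega}{\sinh^2\pi\omega}.
\end{equation}
Every term is positive, so the flux diverges for small $\mu$.

The sum can be evaluated. For $q=0$, the functions $a=|h_0|^2$ and $b=|\dot h_0|^2$ obey $b_{,x}=LQa_{,x}$ and $(Qa_{,x})_{,x}=(2b-\omega^2a)/Q+2La$, with $b(0)=\omega^2$. For $l>0$, $I_l=\int[xb/(1+x)^2-xa]\,dx$. Integrating the first equation against $1$ and $x/(1+x)$, and the second against $x$, gives
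\[
I_l=\frac{3L+1}2\int_0^\infty a\,dx+\frac{\omega^2}2\int_0^\infty\frac{a\,dx}{1+x}-\frac{3\omega^2}2 .
\]
This extends to $l=0$ by continuity in $l$. The decaying solution of $(Qy_{,x})_{,x}=[L-\omega^2/4x+\omega_1^2/(4+4x)]y$ behaves near $x=0$ as $2\cos(\frac\omega2\ln x+\eta)$, where
\[
\eta=\arg\big[\Gamma(-i\omega)\,\Gamma(l+1+\tfrac i2(\omega+\omega_1))\,\Gamma(l+1+\tfrac i2(\omega-\omega_1))\big].
\]
By the Wronskian formula, the two integrals are $2\omega\,\partial\eta/\partial L$ and $4\,\partial\eta/\partial\omega_1$ at $\omega_1=\omega$. Thus
\[
I_l=\sum_{n>l}\frac{\lambda\omega^2+\omega^4/n}{n^2+\omega^2}-\frac{3\omega^2}2 .
\]
Let $\Psi_n=\sum_{j\ge n}j^{-2}$. Binet's formula gives $\pi\int_0^\infty\omega^2d\omega/[(n^2+\omega^2)\sinh^2\pi\omega]=n\Psi_n-1-1/2n$. The sums over $n$ then telescope, and
\[
\pi M_l=\frac{5L}{12}+\frac1{36}-\frac{L(5L+2)}{6(2l+1)}\Psi_{l+1}.
\]
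With $\Pi(n)=(80n^6-102n^4+25n^2)/384$ we have
\[
\frac{(3L+1)L(5L+2)}{6(2l+1)}=\Pi(l+1)-\Pi(l)-\frac1{128(2l+1)} .
\]
The last term contributes through the Euler sum $\sum\Psi_{l+1}/(2l+1)=7\zeta(3)/4$. Summing the rest by parts over $l<n$ leaves $-\Pi(n)\Psi_{n+1}$ plus a polynomial in $n$ without constant term. The limit is the constant term of the former at large $n$, namely $25/768$. So $\pi\sum(3L+1)M_l=25/768+7\zeta(3)/512$, which proves (\ref{small}).

\subsection{Near the Threshold}

Let $X$ be the amplitude in (\ref{n}), so that $n_l=|X|^2$, and let $X_q$ be that of $n_l^q$. Let $\tilde X_q$ be $X_q$ with the two exponentials interchanged, so that $|\tilde X_q|^2=n_l^q+1$. Eliminating $\alpha$ and $\bar\beta$ gives
\[
X=\frac{e^{\pi\omega}-e^{-\pi\omega}\rho\bar\rho_q}{2\sinh\pi\omega}\,X_q+\frac{\rho\bar\rho_q-1}{2\sinh\pi\omega}\,\tilde X_q .
\]
The coefficients have moduli $\cosh\vartheta$ and $\sinh\vartheta$ for some $\vartheta\ge0$. Write $n_\kappa=\sinh^2\vartheta_\kappa$. By (\ref{nq}), $n_l^q\ge n_\kappa$, and so $n_l\ge\sinh^2\max(\vartheta_\kappa-\vartheta,0)$. Convexity then gives
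\begin{equation}
\delta n_l\ge-\vartheta\sinh2\vartheta_\kappa\ge-\frac{|\rho-\rho_q|}{2\sinh\pi\omega\,\sinh(\pi\omega/\kappa)} .
\end{equation}
We use this for $l\ge1$. Since (\ref{rb}) is uniform in $q$,
\begin{equation}\label{low}
F\ge\frac1{2\pi}\int_0^\infty\omega\,n_0\,d\omega-{\rm const}\cdot\kappa^2,
\end{equation}
where $n_0$ is the s-wave occupation number.

At $q=1/4$, $n_0$ is not identically zero. Otherwise $\bar\beta/\alpha=e^{-\pi\omega}$ for all $\omega>0$, since $\rho=-1$. The solution $\alpha y_0-\bar\beta y_1$ tends to $1$ at the horizon. As $V$ is integrable, its Volterra series is holomorphic for $\im\omega<0$ and continuous up to real $\omega\ne0$. Hence $\bar\beta/\alpha$ extends meromorphically to the lower half plane, and would equal $e^{-\pi\omega}$ for $\omega<0$ as well. This contradicts $|\beta|<|\alpha|$.

As $q\to1/4$, the positive function $V(t)$ converges pointwise and so does its integral. It therefore converges in $L^1$, and $n_0$ converges for each $\omega>0$. By Fatou's lemma, the integral in (\ref{low}) stays bounded away from zero as $\kappa\to0$. This proves (c). At $\mu=1/16$ the flux grows as $(r-r_1)^{-4}$.

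\subsection{Arbitrary $\mu$}

For every $\mu$, $\delta n_0$ is not identically zero. Suppose that $n_0=n_\kappa$. Since $\kappa<1$, (\ref{n}) gives $e^{\pi\omega}\bar\beta+\rho\alpha\to0$ as $\omega\to\infty$, so that $|\alpha|\to1$ and $e^{\pi\omega}|\beta|\to1$. Multiplying (\ref{nq}) by $e^{2\pi\omega}$ and using (\ref{bes}), we get $|\rho-\rho_q|^2\to1/4$. This is impossible, because $\rho=-1$ while $\rho_q$ keeps rotating.

We can therefore choose $u=u_0(t-T)$ such that, as $T\to\infty$,
\[
\iint u(w)u(\tilde w)\,\partial_w\partial_{\tilde w}G_0\,dw\,d\tilde w\to\frac1{2\pi}\int_0^\infty\omega\,\delta n_0\,|\hat u_0|^2d\omega\ne0 .
\]
Since $\int|u|\,dw=O(P)$, the maximum of $|\partial_w\partial_{\tilde w}G_0|$ on the support is at least a constant times $P^{-2}$. By (\ref{W4}), $\partial_r\partial_{\tilde r}(G_0/4\pi r\tilde r)$ is the spherical average of the point-split flux, less its flat value. Its other terms are $o(P^{-2})$, as in (\ref{T}). This is statement (d).

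\subsection{The Two Dimensional Model}

For comparison, we treat the 2-d model for any continuous $m\ge0$ with $m/v\to\mu\in[0,1/16)$. Let $r(v;r_0)$ be the outgoing ray $dr/dv=1/2-m/r$ with $r(0)=r_0$, and let $J=\partial r/\partial r_0=\exp\int_0^vm\,r^{-2}dv'$. The 2-d flux used in \cite{bsv} is $\{r;r_0\}/24\pi J^2$, where the braces denote the Schwarzian derivative. Along a ray, $d\{r;r_0\}/dv=6mJ^2/r^4$. Hence
\begin{equation}
\langle T_{rr}\rangle_{2d}=\frac1{4\pi}\int_0^v\frac{m(v')}{r(v')^4}\exp\Big(-2\int_{v'}^v\frac m{r^2}\,dv''\Big)dv' .
\end{equation}
For small $v$ we have $m/v<1/16$, and so $v/4\le r\le r_0+v/2$. The horizon is the limit $r_0\to0$. If $\int_0m\,v^{-4}dv$ converges, the flux stays bounded. If it diverges, so does the flux, by Fatou's lemma. Indeed, the exponential is bounded below if $\int_0m\,v^{-2}dv$ converges. If that integral diverges, it suffices that the exponential is at least a constant times $v'^2$.

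Thus the 2-d flux diverges if and only if $\int_0m\,v^{-4}dv=\infty$. This confirms the conclusion of \cite{bsv} for $0<\mu<1/16$, but shows that it fails for $m\propto v^4$.

\section{Conclusion}

We have found the leading term of the renormalized flux at the Cauchy horizon in 4-d Vaidya collapse, and proved that it diverges positively at both ends of the naked range of $\mu$. The divergence is therefore not an artifact of discarding angular momentum and backscattering. Its size, however, is not given by geometric optics. For small $\mu$, backscattering cancels the term linear in $\mu$ in every partial wave. The s-wave supplies only the term $1/36$ of the sum $25/768+7\zeta(3)/512$, or about $57$ percent of what remains.

For intermediate $\mu$ we have established (\ref{F}) and the divergence of the point-split flux, but we have not excluded zeros of $F$. Our 4-d results concern the part of the horizon on which $m$ is linear. The later part of the horizon, mass functions that are only asymptotically linear, and Tolman-Bondi collapse remain to be treated.

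\end{document}
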